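\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\reals}{\mathbb R}
\newcommand{\pk}{\pi^{(k)}}
\newcommand{\eps}{\varepsilon}
\def\qed{\rule{2.3mm}{2.3mm}}

\begin{document}

\title{\bf A rescaling proof of the stability of higher order
singular points of Poisson manifolds and Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the criteria of Dufour and Wade for the stability
of singular points of order $k$ of Poisson structures and Lie algebroids.
The only tools are Taylor's formula and compactness in finite dimension;
neither transversality nor the implicit function theorem is needed. The
proof applies to perturbations which are small in the
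${\cal C}^k$-topology, where the original statements require
${\cal C}^{2k}$, and examples show that ${\cal C}^{k-1}$ is not enough.
As an application, we characterize the homogeneous Poisson structures
whose origin is $k$-stable.
\end{abstract}

\section{Introduction and main results}

Let $M$ be a smooth manifold of dimension $n$. On the space
${\cal V}_2(M)$ of smooth bivector fields, convergence for the
${\cal C}^s$-topology means that the derivatives of order at most $s$
converge uniformly on each compact set. The Poisson structures are the
solutions $\pi\in{\cal V}_2(M)$ of $[\pi,\pi]=0$, the bracket being that
of Schouten and Nijenhuis. A zero of $\pi$ is called a {\sl singular
point}. It is {\sl stable} when each of its neighborhoods contains a zero
of every Poisson structure sufficiently close to $\pi$. The basic
criterion for this is due to Crainic and Fernandes.

\begin{thm}{\rm (\cite{CF05,CF10})}\label{thmCF}
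A singular point whose isotropy Lie algebra $\mathfrak g$ satisfies
$H^2(\mathfrak g,\reals)=\{0\}$ is stable. For the origin of the linear
Poisson structure on $\mathfrak g^*$, this condition is also necessary.
\end{thm}

Dufour and Wade \cite{DW06} found a criterion which also covers zeros
without linear part. We keep their terminology. Let $k\geq1$. A point $m$
is a {\sl singularity of order $k$} of $\pi$ if the Taylor expansion of
$\pi$ at $m$ starts exactly in degree $k$. The leading term $\pk$ is then
a Poisson structure on $T_mM$, the {\sl $k$-homogeneous part} of $\pi$ at
$m$. The singularity is {\sl $k$-stable} if, given a neighborhood $\Omega$
of $m$, all Poisson structures in some neighborhood of $\pi$ have a
singularity of order $k$ in $\Omega$.

Write ${\cal V}_q^{(s)}$ for the space of $q$-vector fields on $T_mM$
whose coefficients are homogeneous polynomials of degree $s$; it is zero
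for $s<0$. Let $H^{2,s}_{\rm LP}(\pk)$ be the cohomology, at the middle
term, of the homogeneous Lichnerowicz-Poisson complex
$$
{\cal V}_1^{(s-k+1)}\ \xrightarrow{\ [\pk,\,\cdot\,]\ }\
{\cal V}_2^{(s)}\ \xrightarrow{\ [\pk,\,\cdot\,]\ }\
{\cal V}_3^{(s+k-1)} .
$$

\begin{thm}\label{thmP}
Let $m$ be a singularity of order $k$ of a Poisson structure $\pi$, with
$k$-homogeneous part $\pk$. Suppose that $H^{2,s}_{\rm LP}(\pk)=\{0\}$ for
$0\leq s\leq k-1$. Then $m$ is $k$-stable for the ${\cal C}^k$-topology.
\end{thm}

Theorem 1.2 of \cite{DW06} is the same statement for the
${\cal C}^{2k}$-topology. It follows at once, since every
${\cal C}^k$-neighborhood is a ${\cal C}^{2k}$-neighborhood.

\medskip

We turn to Lie algebroids. Let $E\to M$ be a vector bundle, with local
coordinates $x=(x_1,\dots,x_n)$ on the base and linear coordinates
$y=(y_1,\dots,y_r)$ on the fibers. A $q$-vector field on $E$ is
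{\sl fiber-wise linear} if it is locally a sum of terms of the two types
\begin{equation}\label{lin}
f(x)\,y_u\,\partial_{y_{i_1}}\wedge\dots\wedge\partial_{y_{i_q}},
\qquad
g(x)\,\partial_{x_l}\wedge\partial_{y_{i_1}}\wedge\dots\wedge
\partial_{y_{i_{q-1}}} .
\end{equation}
Lie algebroid structures on $E^*$ are identified with fiber-wise linear
Poisson structures $\Pi$ on $E$ (see \cite{DZ05}), and inherit their
topology from ${\cal V}_2(E)$. A point $m\in M$ is a {\sl singularity of
order $k$ of the algebroid} if the zero vector $0_m\in E$ is a singularity
of order $k$ of $\Pi$. It is {\sl $k$-stable} if, given a neighborhood
$\Omega\subset M$ of $m$, all Lie algebroid structures in some
neighborhood of $\Pi$ have a singularity of order $k$ in $\Omega$. The
fiber-wise linear fields form a sub-complex of the homogeneous
Lichnerowicz-Poisson complex of $\Pi^{(k)}$. This is a homogeneous version
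of the deformation complex of \cite{CM08}, and its cohomology is denoted
by $H^{2,s}_{lin}(\Pi^{(k)})$.

\begin{thm}\label{thmA}
Let $m$ be a singularity of order $k$ of a Lie algebroid $\Pi$. Suppose
that $H^{2,s}_{lin}(\Pi^{(k)})=\{0\}$ for $0\leq s\leq k-1$. Then $m$ is a
$k$-stable algebroid singularity for the ${\cal C}^k$-topology.
\end{thm}

For the ${\cal C}^{2k}$-topology, this is Theorem 1.3 of \cite{DW06}.

\medskip

The proof in \cite{DW06} comes from the theory of integrable 1-forms
\cite{CN82}. It encodes $k$ consecutive degrees of the Jacobi identity in
a family of nonlinear maps between jet spaces. These maps are shown to be
injective on a common neighborhood of zero in a complement of the
coboundaries, and transversality provides a point whose $(k-1)$-jet lies
in that neighborhood. Singh \cite{S22} and Singh and Zambon \cite{SZ23}
carried this scheme over to differential graded Lie algebras and to
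$L_\infty$-algebras. A related result on zeros of sections
\cite[Proposition 4.4]{CSS14} uses linear maps and a degree argument.

None of these constructions appears below. If $m$ is not $k$-stable, we
magnify a sequence of counterexamples around suitable points. The limit is
a polynomial Poisson structure with top term $\pk$ and without any
singularity of order $k$. On the other hand, a glance at the second
highest term shows that such a structure is a translate of $\pk$, which is
a contradiction.

The devices involved are classical in other subjects. The magnification is
modeled on Zalcman's lemma on normal families \cite{Z75}, and its centers
are chosen by the penalization underlying Ekeland's principle \cite{E74}.
Proving stability through a normalized limit of counterexamples goes back
at least to Thurston \cite{T74}, and Crainic and Fernandes \cite{CF10}
obtain nearby leaves as minima of a functional. That the first term of a
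deformation is a cocycle is a standard observation. No result of these
papers is used in our proofs of Theorems \ref{thmP} and \ref{thmA}.

These two theorems are proved in Section \ref{proofs}, which is
independent of what follows it. The examples of Section \ref{examples}
show that the ${\cal C}^k$-topology cannot be replaced by the
${\cal C}^{k-1}$-topology in Theorem \ref{thmP}. Section \ref{converse}
gives an analogue, in every order, of the second half of Theorem
\ref{thmCF}.

\section{Proofs of the main theorems}\label{proofs}

We deal first with Theorem \ref{thmP}. Fix coordinates centered at $m$, so
that bivector fields near $m$ become maps from an open subset of
$\reals^n$ to $\bigwedge^2\reals^n$. We write $D^s$ for the derivative of
order $s$, $D_a$ for the derivative along a vector $a\in\reals^n$, and
$|\cdot|$ for Euclidean norms.

\begin{rmk}\label{hyp}
One has ${\cal V}_1^{(s-k+1)}=\{0\}$ for $s<k-1$, and
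$[\pk,a]=\pm D_a\pk$ for a constant vector field $a$. So the hypothesis of
Theorem \ref{thmP} reads as follows: if $0\neq v\in{\cal V}_2^{(s)}$,
$s<k$ and $[\pk,v]=0$, then $s=k-1$ and $v=D_a\pk$ for some
$a\in\reals^n$.
\end{rmk}

By a {\sl lower order deformation} of $\pk$ we mean a Poisson structure
$P$ on $\reals^n$ such that $P-\pk$ is a polynomial of degree less than
$k$.

\begin{lemma}\label{translate}
If the hypothesis of Theorem \ref{thmP} holds, every lower order
deformation $P$ of $\pk$ is a translate of it: $P(x)=\pk(x+a)$ for some
$a\in\reals^n$.
\end{lemma}

\noindent{\it Proof:} Suppose that $P\neq\pk$. Let $v$ be the nonzero
homogeneous part of $P-\pk$ of highest degree, and let $s$ be this degree.
The part of degree $k+s-1$ of the equation $[P,P]=0$ is $2[\pk,v]=0$. By
Remark \ref{hyp}, $s=k-1$ and $v=D_a\pk$ for some $a$.

We have shown in particular that a lower order deformation with no term of
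degree $k-1$ equals $\pk$. This applies to $x\mapsto P(x-a)$, whose term
of degree $k-1$ is $v-D_a\pk=0$. \hfill\qed

\medskip

We measure the $(k-1)$-jet of a bivector field $\Lambda$ by the continuous
function
$$
N_\Lambda(p)=\max_{0\leq s<k}|D^s\Lambda(p)|^{1/(k-s)},
$$
which vanishes exactly where this jet does. Given a point $p$ and $t>0$,
put
$$
\Lambda^{p,t}(x)=t^{-k}\Lambda(p+tx).
$$
This is a constant multiple of the pull-back of $\Lambda$ by an affine
map, so it is Poisson whenever $\Lambda$ is. The chain rule gives
\begin{equation}\label{scale}
D^s\Lambda^{p,t}(x)=t^{s-k}\,D^s\Lambda(p+tx),
\qquad\mbox{hence}\qquad
N_{\Lambda^{p,t}}(x)=\frac{N_\Lambda(p+tx)}{t}\,.
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{thmP}:}\par
\noindent Suppose that $k$-stability fails for some neighborhood $\Omega$.
Take a closed coordinate ball $B\subset\Omega$, centered at $0$, on which
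$D^k\pi$ does not vanish. There are Poisson structures $\Lambda_j$,
without singularities of order $k$ in $B$, which converge to $\pi$ in
${\cal C}^k(B)$. After discarding finitely many of them, $D^k\Lambda_j$
has no zero in $B$, and therefore $N_{\Lambda_j}>0$ on $B$.

\smallskip
{\it Choice of the centers.} The positive numbers
$\eps_j=N_{\Lambda_j}(0)^{1/2}$ tend to $0$. Let $p_j$ be a point where
the function
$$
p\longmapsto N_{\Lambda_j}(p)+\eps_j|p|
$$
attains its minimum on $B$, and set
$$
t_j=N_{\Lambda_j}(p_j)>0,\qquad P_j=\Lambda_j^{p_j,t_j}.
$$
Comparing $p_j$ with $0$ gives $t_j+\eps_j|p_j|\leq\eps_j^2$, so $t_j\to0$
and $p_j\to0$. Thus $p_j+t_jx$ tends to $0$, and lies in $B$ for large
$j$, uniformly for $x$ in any fixed ball of $\reals^n$. Comparing $p_j$
with this point gives $N_{\Lambda_j}(p_j+t_jx)\geq t_j-\eps_jt_j|x|$. By
(\ref{scale}),
\begin{equation}\label{bound}
N_{P_j}(0)=1,\qquad N_{P_j}(x)\geq1-\eps_j|x| .
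\end{equation}

{\it Passage to the limit.} Write $P_j=T_j+\pk+R_j$, where $T_j$ is the
Taylor polynomial of order $k-1$ of $P_j$ at $0$. Since $N_{P_j}(0)=1$,
the coefficients of the $T_j$ are bounded. Passing to a subsequence, we
may assume that $T_j$ converges to a polynomial $T$ of degree less than
$k$. The $(k-1)$-jet of $R_j$ at $0$ vanishes and, by (\ref{scale}),
$$
D^kR_j(x)=D^k\Lambda_j(p_j+t_jx)-D^k\pi(0)\longrightarrow0
$$
uniformly on balls. By Taylor's formula, $R_j\to0$ in ${\cal C}^k$ on
every ball. So $P_j$ converges in the same sense to $P=\pk+T$.

As $k\geq1$, the equation $[P_j,P_j]=0$ passes to the limit, and $P$ is a
lower order deformation of $\pk$. By (\ref{bound}), $N_P\geq1$ on all of
$\reals^n$. But Lemma \ref{translate} gives $P(x)=\pk(x+a)$, so that
$N_P(-a)=0$. This contradiction proves the theorem. \hfill\qed

\medskip

\noindent{\bf Proof of Theorem \ref{thmA}:}\par
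\noindent Use fibered coordinates centered at $0_m$, with values in
$\reals^{n+r}$, and let $Z=\reals^n\times\{0\}$ represent the zero
section. Two facts can be read off from (\ref{lin}).

\smallskip
\noindent$\bullet$ Fiber-wise linearity of a bivector field is preserved
by the operations $\Lambda\mapsto\Lambda^{p,t}$ with $p\in Z$ (in
particular by translations along $Z$), by pointwise limits and, for
polynomial fields, by taking homogeneous parts.

\noindent$\bullet$ The constant fiber-wise linear vector fields are the
vectors of $Z$.

\smallskip
Let $P$ be a fiber-wise linear lower order deformation of $\Pi^{(k)}$, and
follow the proof of Lemma \ref{translate}. The cocycle $v$ is fiber-wise
linear, so the vanishing of $H^{2,s}_{lin}(\Pi^{(k)})$ gives $s=k-1$ and
$v=D_a\Pi^{(k)}$ with $a\in Z$. Then $P(\,\cdot-a)$ is again fiber-wise
linear, and we conclude as before that $P=\Pi^{(k)}(\,\cdot+a)$ with
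$a\in Z$.

Now suppose that $k$-stability fails for $\Omega$, and follow the proof of
Theorem \ref{thmP} with a ball $B\subset\reals^{n+r}$ such that
$B\cap Z\subset\Omega$. The $\Lambda_j$ are fiber-wise linear, and
$N_{\Lambda_j}>0$ on $B\cap Z$. Choose $p_j$ by minimizing over $B\cap Z$
instead of $B$. Then the $P_j$ are fiber-wise linear and (\ref{bound})
holds at the points of $Z$. The passage to the limit is unchanged. It
yields a fiber-wise linear lower order deformation $P$ with $N_P\geq1$ on
$Z$, whereas $N_P(-a)=0$ for some $a\in Z$ by the preceding paragraph.
\hfill\qed

\begin{rmk}{\rm
The method of \cite{DW06} also shows that the nearby singularities of
order $k$ form a submanifold. This complement can be recovered here. In
the setting of Theorem \ref{thmP}, fix a linear projection of
${\cal V}_2^{(k-1)}$ onto $A=\{D_a\pk:a\in\reals^n\}$. Let
$G_\Lambda(p)\in A$ be the projection of the term of degree $k-1$ in the
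Taylor expansion of $\Lambda$ at $p$. We claim that $G_\Lambda(p)=0$
implies $N_\Lambda(p)=0$ when $p$ is near $0$ and $\Lambda$ is a Poisson
structure ${\cal C}^k$-close to $\pi$; the reverse implication is clear.

Otherwise there are $\Lambda_j\to\pi$ and $p_j\to0$ with
$G_{\Lambda_j}(p_j)=0$ and $t_j=N_{\Lambda_j}(p_j)>0$. Then $t_j\to0$, and
the passage to the limit above gives a translate $P=\pk(\,\cdot+a)$ with
$N_P(0)=1$ and
$$
D_a\pk=G_P(0)=\lim t_j^{-1}G_{\Lambda_j}(p_j)=0 .
$$
Thus $P=\pk$, contradicting $N_P(0)=1$.

The differential of $G_\pi$ at $0$ is $a\mapsto D_a\pk$, so the maps
$G_\Lambda$ are submersions on a fixed neighborhood of $0$. Near $m$, the
singularities of order $k$ of $\Lambda$ therefore form a submanifold of
codimension $\dim A$.}
\end{rmk}

\section{Examples}\label{examples}

\subsection{Singularities of order 1}

Let $\pi^{(1)}$ be the linear Poisson structure on $\mathfrak g^*$. Its
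lower order deformations are the affine structures $\pi^{(1)}+c$, where
$c\in\bigwedge^2\mathfrak g^*$ is a 2-cocycle of $\mathfrak g$, and its
translates correspond to the coboundaries. Both the hypothesis and the
conclusion of Lemma \ref{translate} then say that
$H^2(\mathfrak g,\reals)=\{0\}$, as in Theorem \ref{thmCF}. This holds,
for instance, for $\mathfrak g=\mathfrak{so}(3)$.

\subsection{Singularities of higher order in dimension 3}

The next example belongs to a class studied in \cite{CN82} (see also
\cite[Section 3.4]{DW06}); we check it directly. Contraction with
$\omega=dx\wedge dy\wedge dz$ identifies Poisson structures on $\reals^3$
with 1-forms $\alpha$ such that $\alpha\wedge d\alpha=0$. For $k\geq2$,
put
$$
I=x\partial_x+y\partial_y+z\partial_z,\qquad
X=y^{k-1}\partial_x+z^{k-1}\partial_y+x^{k-1}\partial_z,\qquad
\alpha=i_Ii_X\omega .
$$
Then $d\alpha=(k+1)\,i_X\omega$ and $\alpha(X)=0$, so $\alpha$ defines a
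$k$-homogeneous Poisson structure $\pk$.

Let $\beta$ be a 1-form with homogeneous coefficients of degree $s<k$. The
cocycle equation $\beta\wedge d\alpha+\alpha\wedge d\beta=0$ is equivalent
to $\gamma(X)=0$, where $\gamma=(k+1)\beta-i_Id\beta$. The map
$\beta\mapsto\gamma$ is bijective, because $(i_Id)^2=(s+1)\,i_Id$ on these
forms and $s\neq k$. Comparing monomials in
$$
\gamma(X)=\gamma_1y^{k-1}+\gamma_2z^{k-1}+\gamma_3x^{k-1}=0,
$$
one finds that the space of cocycles is zero for $s<k-1$ and has dimension
$3$ for $s=k-1$. The coboundaries $D_a\alpha$ also form a space of
dimension $3$, since $D_a\alpha=0$ implies $D_aX=0$, hence $a=0$. So
Theorem \ref{thmP} applies to the origin. There is no other singularity of
order $k$, because $D_a\alpha$ is the term of degree $k-1$ in the
expansion of $\alpha$ at $a$.

\subsection{Failure in the ${\cal C}^{k-1}$-topology}

Let $\pk$ be the preceding structure if $k\geq2$, and the linear structure
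on $\mathfrak{so}(3)^*$ if $k=1$. Choose a smooth function $h$ on
$\reals^3$ which vanishes to infinite order at $0$, is positive elsewhere,
and equals $1$ outside the unit ball. In dimension 3, the product of a
function and a Poisson structure is Poisson. Hence so is
$$
\Lambda_t(p)=h(p/t)\,\pk(p)=\pk(p)+t^k\big((h-1)\pk\big)(p/t).
$$
As $t\to0^+$, $\Lambda_t$ tends to $\pk$ in the
${\cal C}^{k-1}$-topology. It vanishes to infinite order at the origin,
and to the same order as $\pk$ at every other point, so it has no
singularity of order exactly $k$. Thus, for each $k\geq1$, Theorem
\ref{thmP} is false in the ${\cal C}^{k-1}$-topology.

\section{Application: a necessary and sufficient condition}\label{converse}

Cohomology entered the proof of Theorem \ref{thmP} only through the
conclusion of Lemma \ref{translate}. For a homogeneous structure, this
conclusion turns out to be equivalent to stability.

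\begin{prop}\label{iff}
For a nonzero $k$-homogeneous Poisson structure $\pk$ on $\reals^n$, the
following conditions are equivalent.

\smallskip
\noindent{\bf a)} Every lower order deformation of $\pk$ is a translate of
$\pk$.

\noindent{\bf b)} Every singularity of order $k$ of a Poisson structure
whose $k$-homogeneous part is linearly isomorphic to $\pk$ is $k$-stable
for the ${\cal C}^k$-topology.

\noindent{\bf c)} For some $s$, the origin is a $k$-stable singularity of
$\pk$ for the ${\cal C}^s$-topology.
\end{prop}

\noindent{\it Proof:} The proof of Theorem \ref{thmP} shows that a)
implies b), and b) obviously implies c). Assume c), and let $P$ be a lower
order deformation. The Poisson structures $x\mapsto t^kP(x/t)$ tend to
$\pk$ in every ${\cal C}^s$-topology as $t\to0^+$. One of them therefore
has a singularity of order $k$, and so does $P$, say at $b$. Since $P$ is
a polynomial with top term $\pk$, Taylor's formula at $b$ reads
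$P(x)=\pk(x-b)$. \hfill\qed

\medskip

For $k=1$, the last step is the argument given for linear Poisson
structures in \cite{CF05}. For $k>1$, we do not know whether a) implies
the cohomological hypothesis of Theorem \ref{thmP}.

\begin{rmk}{\rm
In dimension 2, condition a) never holds for $k\geq2$. Indeed,
$\pk+\partial_x\wedge\partial_y$ is a lower order deformation with no term
of degree $k-1$, while the only translate with this property is $\pk$
itself. In particular, the origin is not 2-stable for
$xy\,\partial_x\wedge\partial_y$, contrary to Remark 2.1 b) in the arXiv
version of \cite{DW06}: for $\eps\neq0$, the structure
$(xy+\eps)\,\partial_x\wedge\partial_y$ has no singularity of order 2.
That remark plays no part in the proofs of \cite{DW06}.}
\end{rmk}

\begin{thebibliography}{CSS14}

\bibitem[CN82]{CN82} C. Camacho and A. Lins Neto, {\it The topology of
integrable differential forms near a singularity}, Publ. Math. IH\'ES
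{\bf 55} (1982), 5--35.

\bibitem[CF05]{CF05} M. Crainic and R. L. Fernandes, {\it Rigidity and
flexibility in Poisson geometry}, arXiv:math/0503145 (2005).

\bibitem[CF10]{CF10} M. Crainic and R. L. Fernandes, {\it Stability of
symplectic leaves}, Invent. Math. {\bf 180} (2010), 481--533.

\bibitem[CM08]{CM08} M. Crainic and I. Moerdijk, {\it Deformations of Lie
brackets: cohomological aspects}, J. Eur. Math. Soc. {\bf 10} (2008),
1037--1059.

\bibitem[CSS14]{CSS14} M. Crainic, F. Sch\"atz and I. Struchiner, {\it A
survey on stability and rigidity results for Lie algebras}, Indag. Math.
{\bf 25} (2014), 957--976; arXiv:1307.7979.

\bibitem[DW06]{DW06} J.-P. Dufour and A. Wade, {\it Stability of higher
order singular points of Poisson manifolds and Lie algebroids}, Ann. Inst.
Fourier {\bf 56} (2006), 545--559; arXiv:math/0501168.

\bibitem[DZ05]{DZ05} J.-P. Dufour and N. T. Zung, {\it Poisson structures
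and their normal forms}, Progress in Mathematics {\bf 242}, Birkh\"auser,
2005.

\bibitem[E74]{E74} I. Ekeland, {\it On the variational principle},
J. Math. Anal. Appl. {\bf 47} (1974), 324--353.

\bibitem[S22]{S22} K. J. Singh, {\it Stability of fixed points in Poisson
geometry and higher Lie theory}, arXiv:2210.16256 (2022).

\bibitem[SZ23]{SZ23} K. J. Singh and M. Zambon, {\it Stability of fixed
points of Dirac structures}, arXiv:2304.12103 (2023).

\bibitem[T74]{T74} W. P. Thurston, {\it A generalization of the Reeb
stability theorem}, Topology {\bf 13} (1974), 347--352.

\bibitem[Z75]{Z75} L. Zalcman, {\it A heuristic principle in complex
function theory}, Amer. Math. Monthly {\bf 82} (1975), 813--817.

\end{thebibliography}

\end{document}
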